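\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}

\title{A short proof of the MF property for amalgamated free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A separable C*-algebra is MF if its norm and its algebraic operations can be modelled on matrices with arbitrarily small error. Shulman proved that $A\ast_C A$ is MF whenever $A$ is, and characterized when $A\ast_C B$ is MF.

Both results are given a short self-contained proof, in which one factor is conjugated by finite-rank perturbations of the identity. It requires no lifting theorem and no embedding theorem for amalgamated free products.
\end{abstract}

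\section{Introduction}

One of the first things to ask about an approximation property is which constructions preserve it. For the MF property of Blackadar and Kirchberg \cite{BK}, full free products were treated by Hadwin, Li and Shen \cite{HLS}, and amalgamation over finite-dimensional C*-subalgebras by Li and Shen \cite{LiShen}. Recently Shulman \cite{Sh} settled the case of an arbitrary C*-subalgebra by proving the following two theorems.

\medskip

{\bf Theorem A} (Cor. \ref{double}) {\it If $C$ is a C*-subalgebra of a separable MF C*-algebra $A$, then $A\ast_C A$ is MF.}

\medskip

{\bf Theorem B} (Th. \ref{main}) {\it An amalgamated free product $A\ast_C B$ of separable C*-algebras is MF exactly when $A$ and $B$ have embeddings into $\prod M_n/\bigoplus M_n$ that agree on $C$.}

\medskip

To our knowledge, the proof in \cite{Sh} is the only one in the literature. (The later results of \cite{GKMP} and \cite{GJKPR} concern reduced amalgamated free products.) It has four ingredients:
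\begin{itemize}
\item[(1)] a characterization of the MF property by lifting representations to asymptotic homomorphisms \cite{ShHomotopy};
\item[(2)] the existence of contractive continuous sections of quotient maps \cite{ShSections}, used to glue asymptotic homomorphisms;
\item[(3)] a lifting lemma for unitaries, proved with quasicentral approximate units, a unitary dilation and a commutator inequality for square roots;
\item[(4)] the theorem that $A\ast_C B\subset D\ast_C D$ for $A,B\subset D$ (see \cite{Pedersen}, \cite[Prop. 2.2]{ADEL}), used with a unitization argument to pass from Theorem A to Theorem B.
\end{itemize}

Here we prove Theorem B directly, for unital and non-unital algebras at once, and obtain Theorem A as a special case. Ingredients (2) and (4) disappear, (1) is replaced by one application of the Hahn--Banach theorem, and (3) by an explicit formula. The two routine facts that we need, Lemmas \ref{local} and \ref{qau}, are included with their proofs.

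\medskip

The key observation is that an ultraproduct $\cM$ of matrix algebras, acting on the ultraproduct $\cH$ of the underlying Hilbert spaces, contains all finite-rank operators. Take a faithful representation of $A\ast_C B$. Its restrictions to $A$ and to $B$ can be found on two orthogonal subspaces of such a space $\cH$. The reflection $u$ that exchanges these subspaces commutes with $C$, and after conjugating $B$ by $u$ we see the whole representation on the first subspace. This reflection need not lie in $\cM$. But it is a strong limit of unitaries that asymptotically commute with $C$ and differ from $1$ by finite-rank operators, and these do lie in $\cM$.

The idea of conjugating by unitaries that asymptotically commute with $C$, built from a flip and a quasicentral approximate unit, and of recovering the norm from a strong limit, is taken from \cite{Sh}. Lemma \ref{subrep} is an ultraproduct form of the classical weak containment argument \cite{Fell}. Approximation of states by finite-dimensional ones was applied to free products by Exel and Loring \cite{EL}; for related approximations of representations of MF C*-algebras see \cite{HS} and \cite{ShHomotopy}.

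\section{Preliminaries}

C*-algebras and $\ast$-homomorphisms are not assumed to be unital, and representations may be degenerate.

\subsection{Amalgamated free products}

Let $\theta_A: C\to A$ and $\theta_B: C\to B$ be embeddings. We use them to regard $C$ as a C*-subalgebra of both $A$ and $B$. The {\it amalgamated free product} $A\ast_C B$ is generated by the images of embeddings $\iota_A$ of $A$ and $\iota_B$ of $B$ that agree on $C$, and is universal: for any $\ast$-homomorphisms $\alpha: A\to D$ and $\beta: B\to D$ that agree on $C$ there is a $\ast$-homomorphism $\Phi: A\ast_C B\to D$ with $\Phi\circ\iota_A=\alpha$ and $\Phi\circ\iota_B=\beta$.

If $A$, $B$, $C$, $\theta_A$, $\theta_B$ are unital, then $\iota_A(1)=\iota_B(1)$ is a unit, and $A\ast_C B$ is also the unital amalgamated free product. So that case needs no separate treatment.

\subsection{MF C*-algebras}

Let $\prod M_n$ be the C*-algebra of bounded sequences whose $n$-th term is an $n\times n$ matrix, and let $\bigoplus M_n$ be the ideal of sequences tending to $0$ in norm. We write
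$$Q=\prod M_n\Big/\bigoplus M_n$$
and denote the quotient map by $q$. Thus $\|q(x)\|=\limsup_n\|x_n\|$.

\begin{definition} (\cite{BK}) A separable C*-algebra is {\it MF} if it is isomorphic to a C*-subalgebra of $Q$.
\end{definition}

\subsection{Ultraproducts}

Fix a free ultrafilter $\omega$ on $\mathbb N$. The ultraproduct $\prod_\omega X_n$ of Banach spaces $X_n$ consists of the bounded sequences $(x_n)$, $x_n\in X_n$, modulo those with $\lim_\omega\|x_n\|=0$. The class $[x_n]$ of a sequence has norm $\lim_\omega\|x_n\|$. Ultraproducts of C*-algebras are C*-algebras, and ultraproducts of Hilbert spaces are Hilbert spaces. If all $X_n$ equal $X$, we write $X_\omega$.

For finite-dimensional Hilbert spaces $K_n$, the C*-algebra $\cM=\prod_\omega B(K_n)$ acts on $\cH=\prod_\omega K_n$ by $[T_n][\xi_n]=[T_n\xi_n]$. This action is isometric, as one sees by choosing unit vectors with $\|T_n\xi_n\|=\|T_n\|$. We call $\cM\subset B(\cH)$ a {\it matrix ultraproduct}.

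\begin{lemma}\label{finiteRank} A matrix ultraproduct $\cM\subset B(\cH)$ contains $1$ and all finite-rank operators.
\end{lemma}
\begin{proof} We have $1=[1_{K_n}]$. For $\xi=[\xi_n]$ and $\eta=[\eta_n]$, the rank-one operator $\langle\,\cdot\,,\eta\rangle\xi$ equals $[\langle\,\cdot\,,\eta_n\rangle\xi_n]$.
\end{proof}

The next lemma is the familiar fact that the MF property is local.

\begin{lemma}\label{local} If $\cM$ is a matrix ultraproduct, then every separable C*-subalgebra $D$ of $\cM_\omega$ is MF.
\end{lemma}
\begin{proof} Let $d=(d_1,d_2,\ldots)$ be dense in $D$, and let $p_1,p_2,\ldots$ list the noncommutative $\ast$-polynomials over $\mathbb Q+i\mathbb Q$ without constant term. Choosing representatives twice, we get tuples of matrices $d^{k,n}$ with
$$\|p_l(d)\|=\lim_{k\to\omega}\lim_{n\to\omega}\|p_l(d^{k,n})\|,\qquad l\in\mathbb N.$$
For each $m$ choose $k$, and then $n$, so that $X^m=d^{k,n}$ satisfies $\big|\|p_l(X^m)\|-\|p_l(d)\|\big|<1/m$ for $l\le m$. After bordering the matrices by zeros, their sizes $r_m$ strictly increase. Let $y_j\in\prod M_n$ have entry $X^m_j$ in place $r_m$, for each $m$, and zeros elsewhere. Then $\|p_l(q(y_1),q(y_2),\ldots)\|=\|p_l(d)\|$ for all $l$, so $d_j\mapsto q(y_j)$ extends to an embedding of $D$ into $Q$.
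\end{proof}

\section{Amalgamated free products $A\ast_C B$}

We first show that any representations of separable C*-subalgebras of $Q$ can be placed side by side in one space $\cH$.

\begin{lemma}\label{subrep} For $j$ in a finite or countable set, let $A_j$ be a separable C*-algebra, $\phi_j: A_j\to Q$ an embedding, and $\rho_j$ a representation of $A_j$ on a separable Hilbert space $H_j$. Then there are a matrix ultraproduct $\cM\subset B(\cH)$, a $\ast$-homomorphism $\sigma: Q\to\cM$ and isometries $V_j: H_j\to\cH$ with mutually orthogonal ranges such that
$$\sigma(\phi_j(a))V_j=V_j\rho_j(a),\qquad a\in A_j.$$
\end{lemma}
\begin{proof} Identify $A_j$ with $\phi_j(A_j)$. Splitting each $H_j$ into countably many orthogonal invariant subspaces and renumbering them $j=1,2,\ldots$, we may assume that $\mathbb C\xi_j+\rho_j(A_j)\xi_j$ is dense in $H_j$ for some unit vector $\xi_j$. On the separable C*-algebra $E_j=q^{-1}(A_j)$ consider the functional
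$$f_j(x)=\langle\rho_j(q(x))\xi_j,\xi_j\rangle.$$

Let $R_n$ be the class of finite-dimensional representations of $\prod M_m$ that vanish on $M_1\oplus\dots\oplus M_n$. Let $F_{j,n}$ be the set of functionals $\langle\tau(\cdot)\eta,\eta\rangle$ on $E_j$, where $\tau\in R_n$ and $\|\eta\|=1$. This set is convex, because $R_n$ is closed under direct sums. For a self-adjoint $x=(x_m)\in E_j$ with positive part $x_+$ we have
$$f_j(x)\le\|q(x_+)\|\le\sup_{m>n}\|(x_m)_+\|\le\sup_{g\in F_{j,n}}g(x),$$
where the last inequality holds since $R_n$ contains the zero representation on $\mathbb C$ and the coordinate representations with $m>n$. By the Hahn--Banach theorem, $f_j$ lies in the weak$^*$ closure of $F_{j,n}$, for every $n$. The weak$^*$ topology on the unit ball of $E_j^*$ is metrizable, so there are $\tau_{j,n}\in R_n$ and unit vectors $\eta_{j,n}$ with
\begin{equation}\label{states}
\lim_{n\to\infty}\langle\tau_{j,n}(x)\eta_{j,n},\eta_{j,n}\rangle=f_j(x),\qquad x\in E_j.
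\end{equation}

Let $K_n$ be the space of $\sigma_n=\bigoplus_{j\le n}\tau_{j,n}$, and let $\cM\subset B(\cH)$ be the corresponding matrix ultraproduct. Since $\|\sigma_n(x)\|\le\sup_{m>n}\|x_m\|$, the formula $\sigma(q(x))=[\sigma_n(x)]$ defines a $\ast$-homomorphism $\sigma: Q\to\cM$. The vectors $\eta_{j,n}\in K_n$, $n\ge j$, define a unit vector $\eta_j\in\cH$, and (\ref{states}) says that $\langle\sigma(a)\eta_j,\eta_j\rangle=\langle\rho_j(a)\xi_j,\xi_j\rangle$ for $a\in A_j$. Therefore
$$V_j\big(\lambda\xi_j+\rho_j(a)\xi_j\big)=\lambda\eta_j+\sigma(a)\eta_j,\qquad\lambda\in\mathbb C,\ a\in A_j,$$
defines an isometry that intertwines $\rho_j$ with $\sigma|_{A_j}$. The ranges are orthogonal because different $j$ use different summands of $K_n$.
\end{proof}

We also need a quasicentral approximate unit (\cite{Arveson}, \cite{AP}), but only for the compact operators, where there is a well-known explicit construction.

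\begin{lemma}\label{qau} Let $H$ be a separable Hilbert space and $C\subset B(H)$ a separable C*-algebra. There are finite-rank operators $0\le e_k\le 1$ such that $e_k\to1$ strongly and $\|[c,e_k]\|\to0$ for every $c\in C$.
\end{lemma}
\begin{proof} Let $c_1,c_2,\ldots$ be dense in the self-adjoint part of $C$. Choose inductively finite-rank projections $P_m$ increasing to $1$ with $c_jP_mH\subset P_{m+1}H$ for $j\le m$, and put $e_k=\frac1k\sum_{m=k+1}^{2k}P_m$. For $m>j$ we have $[c_j,P_m]=y_m-y_m^*$, where
$$y_m=(1-P_m)c_jP_m=(P_{m+1}-P_m)\,c_j\,(P_m-P_{m-1}).$$
The $y_m$ have mutually orthogonal ranges and mutually orthogonal supports. Hence $\|[c_j,e_k]\|\le2\|c_j\|/k$ for $k\ge j$.
\end{proof}

\begin{theorem}\label{main} (Shulman \cite{Sh}) Suppose $A$ and $B$ are separable C*-algebras with a common C*-subalgebra $C$. Then $A\ast_C B$ is MF if and only if some embeddings $\phi_A: A\to Q$ and $\phi_B: B\to Q$ agree on $C$.
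\end{theorem}
\begin{proof} If $A\ast_C B$ embeds into $Q$, compose the embedding with $\iota_A$ and $\iota_B$.

Conversely, let $\phi_A$ and $\phi_B$ be given. We may assume that $A\ast_C B\subset B(H)$ with $H$ separable, so that $\iota_A$ and $\iota_B$ are representations on $H$. By Lemma \ref{subrep} there are a matrix ultraproduct $\cM\subset B(\cH)$, a $\ast$-homomorphism $\sigma: Q\to\cM$ and isometries $V,W: H\to\cH$ with $W^*V=0$ such that $\alpha=\sigma\circ\phi_A$ and $\beta=\sigma\circ\phi_B$ satisfy
$$\alpha(a)V=V\iota_A(a),\qquad\beta(b)W=W\iota_B(b),\qquad a\in A,\ b\in B.$$
Consider the isometry $S=(V-W)/\sqrt2$ and the reflection
$$u=1-2SS^*=\exp(i\pi SS^*).$$
We have $uV=V-(V-W)=W$, and therefore
\begin{equation}\label{intertwine}
\alpha(a)V=V\iota_A(a),\qquad u^*\beta(b)u\,V=V\iota_B(b).
\end{equation}

Take $e_k$ from Lemma \ref{qau}, applied to $\iota_A(C)\subset B(H)$, and define unitaries
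$$u_k=\exp(i\pi Se_kS^*).$$
Since $Se_kS^*$ has finite rank, $u_k\in\cM$ by Lemma \ref{finiteRank}. For $c\in C$ we have $\alpha(c)=\beta(c)$ and $\iota_A(c)=\iota_B(c)$. So $\alpha(c)S=S\iota_A(c)$ and, taking adjoints, $S^*\alpha(c)=\iota_A(c)S^*$. It follows that
$$\|[\alpha(c),Se_kS^*]\|=\|[\iota_A(c),e_k]\|\to0.$$
Moreover, the contractions $Se_kS^*$ converge strongly to $SS^*$. Expanding the exponential in its power series, we conclude that
\begin{equation}\label{unitaries}
\|[\alpha(c),u_k]\|\to0\ \text{ for } c\in C,\qquad u_k\to u\ \text{ and }\ u_k^*\to u^*\ \text{ strongly}.
\end{equation}

By the first part of (\ref{unitaries}), the $\ast$-homomorphisms $a\mapsto[\alpha(a)]$ and $b\mapsto[u_k^*\beta(b)u_k]$ into $\cM_\omega$ agree on $C$. They induce a $\ast$-homomorphism
$$\Phi: A\ast_C B\to\cM_\omega.$$
By Lemma \ref{local} it remains to show that $\Phi$ is isometric.

Let $x$ be a finite sum of products of elements $\iota_A(a)$ and $\iota_B(b)$. In this expression replace each $\iota_A(a)$ by $\alpha(a)$ and each $\iota_B(b)$ by $u_k^*\beta(b)u_k$, and call the result $x_k$. Then $\Phi(x)=[x_k]$. Define $x_\infty\in B(\cH)$ in the same way, with $u$ in place of $u_k$. By (\ref{intertwine}), $x_\infty V=Vx$. By (\ref{unitaries}), $x_k\to x_\infty$ strongly, since multiplication is strongly continuous on bounded sets. Hence
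$$\|x\|=\|x_\infty V\|\le\|x_\infty\|\le\liminf_k\|x_k\|\le\|\Phi(x)\|.$$
Such elements $x$ are dense in $A\ast_C B$, so $\Phi$ is isometric.
\end{proof}

\begin{corollary}\label{double} (Shulman \cite{Sh}) If $C$ is a C*-subalgebra of a separable MF C*-algebra $A$, then $A\ast_C A$ is MF.
\end{corollary}
\begin{proof} In Theorem \ref{main}, use the same embedding $A\to Q$ for both factors.
\end{proof}

\subsection{More than two factors}

In \cite{Sh} the criterion is extended to finitely many factors by induction. The argument above handles all the factors at once.

\begin{theorem}\label{many} Suppose $A_1,A_2,\ldots$ are finitely or countably many separable C*-algebras with a common C*-subalgebra $C$. Their free product amalgamated over $C$ is MF if and only if some embeddings $\phi_j: A_j\to Q$ all agree on $C$.
\end{theorem}
\begin{proof} Necessity again follows by restriction. For sufficiency, represent the amalgamated free product faithfully on a separable space $H$, and let $\iota_j: A_j\to B(H)$ be the canonical maps. Take $\sigma$ and $V_j$ from Lemma \ref{subrep}, and $e_k$ from Lemma \ref{qau} applied to $\iota_1(C)$. Put
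$$S_j=(V_1-V_j)/\sqrt2,\qquad u_j=1-2S_jS_j^*,\qquad u_{j,k}=\exp(i\pi S_je_kS_j^*),$$
so that in particular $u_1=u_{1,k}=1$. For each $j$, (\ref{unitaries}) holds for $u_{j,k}$ and $u_j$, with $\alpha=\sigma\circ\phi_1$. Thus the maps $a\mapsto[u_{j,k}^*\sigma(\phi_j(a))u_{j,k}]$ from $A_j$ to $\cM_\omega$ agree on $C$ and induce a $\ast$-homomorphism $\Phi$. Since $u_jV_1=V_j$, we have $u_j^*\sigma(\phi_j(a))u_jV_1=V_1\iota_j(a)$ for $a\in A_j$. With this in place of (\ref{intertwine}), the last paragraph of the proof of Theorem \ref{main} shows that $\Phi$ is isometric, and Lemma \ref{local} applies.
\end{proof}

\end{document}
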